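\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\def\e{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\dist{\mathop{\rm dist}\nolimits}

\title{Nonlocal-interaction vortices by mollification and projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Solci's compactness and $\Gamma$-convergence theorem for quadratic nonlocal energies of $S^1$-valued maps at the vortex scaling. A mollifier built from the interaction kernel reduces the nonlocal energy to a Ginzburg-Landau energy, and Bessel's inequality shows that nothing is lost in the constant. Recovery sequences are obtained by projection onto the circle. The argument is the same in every dimension and uses no lattice energies. We also show that the upper bound extends to non-integrable kernels under a logarithmic moment condition, and that it can fail without this condition.
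\end{abstract}

\section{Introduction}
Since the work of Bourgain, Brezis and Mironescu \cite{BBM}, weighted averages of squared differences have been a standard nonlocal substitute for the Dirichlet integral. Solci \cite{S} showed that they also detect topological singularities. Given a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$, and a compactly supported kernel $\rho$, the energies in question are
\begin{equation}\label{F}
F_\e(u)=\frac1{\e^{d+2}|\log\e|}\int_{\Omega\times\Omega}\rho\Bigl(\frac{|x-y|}\e\Bigr)|u(x)-u(y)|^2\,dx\,dy,
\qquad u\in L^1(\Omega;S^1).
\end{equation}
By \cite[Theorem 2.6]{S} they are equi-coercive, and their $\Gamma$-limit is $C_\rho$ times the mass of an integral current of codimension two, where
\begin{equation}\label{m}
C_\rho=2\pi m,\qquad m=\frac1d\int_{\R^d}\rho(|\xi|)|\xi|^2\,d\xi.
\end{equation}

The proof in \cite{S} bounds $F_\e$ from below by an average of $XY$ energies over translated, rotated and dilated lattices. It applies the theorem of Alicandro and Cicalese \cite{AC} on each lattice, along a subsequence depending on the lattice, and shows that all the limits agree. The upper bound combines a computation on a model vortex with estimates near the skeleton of a polyhedral current and a density argument. The lattice theorem of \cite{AC} is in turn deduced from the $\Gamma$-convergence of Ginzburg-Landau functionals \cite{ABO,JS}. Here we compare $F_\e$ with those functionals directly. Their $\Gamma$-convergence is the only non-elementary result we use, and every nonlocal estimate is proved below.

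\smallskip
The idea can be explained in a few lines if we ignore the boundary. Let $v$ be the mollification of $u$ at scale $\e$ by the probability density $\phi$ with $\nabla\phi(\xi)=-\rho(|\xi|)\xi/m$. Then
$$
\partial_jv(x)=\frac1m\int_{\R^d}\rho(|\xi|)\,\xi_j\,\frac{u(x+\e\xi)-u(x)}\e\,d\xi .
$$
The coordinate functions $\xi_j$ are orthogonal in $L^2(\rho(|\xi|)d\xi)$ and have squared norm $m$. Hence Bessel's inequality gives, at every point,
$$
m|\nabla v(x)|^2\le\int_{\R^d}\rho(|\xi|)\Bigl|\frac{u(x+\e\xi)-u(x)}\e\Bigr|^2d\xi .
$$
This inequality already contains the sharp constant. Moreover $v$ is close to $u$, hence to $S^1$, so the Ginzburg-Landau potential of $v$ is controlled too. Compactness and the lower bound thus follow from a single sequence of Sobolev maps. For the upper bound we take a Ginzburg-Landau recovery sequence $w_\e$ with core radius slightly smaller than $\e$. If $\rho$ is integrable, replacing $w_\e$ by $w_\e/|w_\e|$ has a negligible effect on $F_\e$.

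The closest precedent is the work of Alicandro, Braides, Solci and Stefani \cite{ABSS}, where planar fractional-gradient energies with a potential term are compared with Ginzburg-Landau energies of Riesz potentials. Comparisons in both directions appear for lattice models in \cite{ACP}. It is known that a nonlocal gradient is the gradient of the convolution with a radial primitive of its kernel (see \cite{BCM,CKS}), and gradient bounds for mollifications in terms of nonlocal Dirichlet energies are used in \cite{GDS}. For singular kernels we average over the centre of the projection, as in \cite{HL}. Our contribution is to combine these ideas, through the pointwise inequality above, into a direct proof of Solci's theorem.

\smallskip
Two points in the statement of the upper bound in \cite{S} (we refer to the arXiv version) need to be made explicit. First, the current must be a boundary, as it is in the proof given there. Second, that proof uses the integrability of $\rho$, which is mentioned in the introduction of \cite{S}, while the theorem lists only a finite second moment. With the second moment alone the upper bound is false (Proposition \ref{counter}). We prove it for all integrable kernels, and more generally under a logarithmic moment condition. Compactness and the lower bound need no further assumption.

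\medskip
Section \ref{prel} fixes the notation and the notion of convergence, and states the theorem. Section \ref{comp} contains the mollification estimate and the proof of compactness. In Section \ref{gamma} we prove the lower and upper bounds, and conclude with the counterexample.

\section{Preliminaries and statement of the main result}\label{prel}
Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain, $d\ge2$, and $\e$ runs along an arbitrary sequence tending to $0$. Matrices carry the Euclidean norm. Constants denoted by $C$ do not depend on $\e$.

\subsection{Currents}
We refer to \cite{Simon,ABO} for the theory of currents. The mass of a current $M$ in $\Omega$ is denoted by $\|M\|$, and boundaries are taken relative to the open set under consideration. An {\em integral boundary} is an integral current of finite mass which is the boundary of an integer-rectifiable current. For $d=2$, the integral boundaries of dimension $0$ are all the finite sums $\sum_\ell d_\ell\delta_{x_\ell}$ with $d_\ell\in\Z$ and $x_\ell\in\Omega$.

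The flat norm in an open set $U$ is
$$
{\bf F}_U(T)=\inf\{\|S\|: S\hbox{ is a current in $U$ and $\partial S=T$ in $U$}\}.
$$
We write $T_\e\to T$ if ${\bf F}_U(T_\e-T)\to0$ for every open $U\subset\subset\Omega$. This implies convergence on test forms, so limits are unique.

For $v\in W^{1,2}(U;\R^2)$ we set $Jv=dv_1\wedge dv_2$, and $\star Jv$ is the $(d-2)$-current $\omega\mapsto\int_U\omega\wedge Jv$. If also $w\in W^{1,2}(U;\R^2)$, then
$$
Jv-Jw=d\bigl((v_1-w_1)\,dv_2-(v_2-w_2)\,dw_1\bigr)
$$
in the sense of distributions. The $1$-form in parentheses defines a $(d-1)$-current whose boundary is $\pm(\star Jv-\star Jw)$. This gives the familiar estimate (compare \cite[Lemma 1]{AC})
\begin{equation}\label{jac}
{\bf F}_U(\star Jv-\star Jw)\le\int_U|v-w|\,(|\nabla v|+|\nabla w|)\,dx.
\end{equation}

\subsection{Ginzburg-Landau energies}
For $0<\delta<1$ and $v\in W^{1,2}(\Omega;\R^2)$ let
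$$
G_\delta(v)=\frac1{|\log\delta|}\int_\Omega\Bigl(|\nabla v|^2+\frac1{\delta^2}(1-|v|^2)^2\Bigr)dx .
$$
We use the codimension-two case of the theorem of Alberti, Baldo and Orlandi \cite[Theorem 1.1]{ABO}; see also Jerrard and Soner \cite{JS}.

\begin{theorem}\label{GL}
{\rm(1)} If $\delta\to0$ along a sequence and $G_\delta(v_\delta)$ is bounded, then there are a subsequence and an integral $(d-2)$-boundary $M$ in $\Omega$ such that, along the subsequence, $\star Jv_\delta\to\pi M$ and $\liminf G_\delta(v_\delta)\ge2\pi\|M\|$.

{\rm(2)} For every integral $(d-2)$-boundary $M$ in $\Omega$ there are $z_\delta\in W^{1,2}(\Omega;\R^2)$ such that $\star Jz_\delta\to\pi M$ and $G_\delta(z_\delta)\to2\pi\|M\|$ as $\delta\to0$.
\end{theorem}

\subsection{A notion of convergence for averages}
Let $Q^i_\e=\e i+[0,\e]^d$ for $i\in\Z^d$. Given $u\in L^1(\Omega;\R^2)$, let $L_\e u$ be the continuous function which is affine on each simplex of the Kuhn triangulation of $\e\Z^d$ and satisfies
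$$
L_\e u(\e i)=\frac1{\e^d}\int_{Q_\e^i\cap\Omega}u\,dx .
$$
In the notation of \cite{S}, $L_\e u=A_\e(I_\e(u))$.

\begin{definition}[Convergence, \cite{S}]\label{conv}
A sequence $\{u_\e\}$ {\rm converges to} $\pi M$ if $\star J(L_\e u_\e)\to\pi M$.
\end{definition}

The next lemma allows us to replace $L_\e u$ by any Sobolev map close to $u$.

\begin{lemma}[Change of regularization]\label{transfer}
Let $U\subset V\subset\Omega$ be open sets with $\dist(U,\R^d\setminus V)>2\sqrt d\,\e$. For $u\in L^2(\Omega;\R^2)$ and $v\in W^{1,2}(V;\R^2)$,
\begin{equation}\label{tr}
{\bf F}_U(\star J(L_\e u)-\star Jv)\le C\e\int_V\Bigl(\frac{|u-v|^2}{\e^2}+|\nabla v|^2\Bigr)dx,
\end{equation}
where $C$ depends only on $d$. In particular, let $u_\e\in L^2(\Omega;\R^2)$ and $v_\e\in W^{1,2}(\Omega;\R^2)$ satisfy
\begin{equation}\label{close}
\int_V\Bigl(\frac{|u_\e-v_\e|^2}{\e^2}+|\nabla v_\e|^2\Bigr)dx=O(|\log\e|)\qquad\hbox{for all }V\subset\subset\Omega .
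\end{equation}
Then $\{u_\e\}$ converges to $\pi M$ if and only if $\star Jv_\e\to\pi M$.
\end{lemma}

\begin{proof}
Suppose that $Q=Q^i_\e$ meets $U$, so that $Q'=\e i+[0,2\e]^d\subset V$. Let $c$ be the mean of $v$ on $Q'$. At each vertex of $Q$, Jensen's inequality gives $|L_\e u-c|^2\le\e^{-d}\int_{Q'}|u-c|^2dx$. Since $L_\e u$ interpolates these values,
$$
\int_Q\bigl(|L_\e u-c|^2+\e^2|\nabla L_\e u|^2\bigr)dx\le C\int_{Q'}|u-c|^2dx .
$$
By Poincar\'e's inequality, $\int_{Q'}|v-c|^2dx\le C\e^2\int_{Q'}|\nabla v|^2dx$. The cubes $Q'$ have bounded overlap, so the triangle inequality and summation give
$$
\int_U\Bigl(\frac{|L_\e u-v|^2}{\e^2}+|\nabla L_\e u|^2\Bigr)dx\le C\int_V\Bigl(\frac{|u-v|^2}{\e^2}+|\nabla v|^2\Bigr)dx .
$$
Now \eqref{tr} follows from \eqref{jac} and Young's inequality. The last claim holds because $\e|\log\e|\to0$.
\end{proof}

\subsection{The main result}
\begin{theorem}[Compactness and $\Gamma$-convergence]\label{main}
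Let $\rho\colon[0,+\infty)\to[0,+\infty)$ be measurable, vanish outside $[0,R]$, and satisfy
\begin{enumerate}
\item[\rm(a)] $\int_{\R^d}\rho(|\xi|)|\xi|^2d\xi<+\infty$;
\item[\rm(b)] $\rho\ge\rho_0>0$ on $[0,r]$ for some $r>0$.
\end{enumerate}
Let $F_\e$ and $C_\rho$ be given by \eqref{F} and \eqref{m}.
\begin{enumerate}
\item[\rm(i)] {\rm(equi-coerciveness)} If $u_\e\in L^1(\Omega;S^1)$ and $F_\e(u_\e)$ is bounded, then a subsequence of $\{u_\e\}$ converges to $\pi M$ for some integral $(d-2)$-boundary $M$.
\item[\rm(ii)] {\rm(lower bound)} If $\{u_\e\}\subset L^1(\Omega;S^1)$ converges to $\pi M$, then
$$\liminf_{\e\to0}F_\e(u_\e)\ge C_\rho\|M\|.$$
\item[\rm(iii)] {\rm(upper bound)} Suppose that $\rho(|\cdot|)\in L^1(\R^d)$ or, more generally, that
\begin{equation}\label{log}
\int_{\R^d}\rho(|\xi|)|\xi|^2\bigl|\log|\xi|\bigr|\,d\xi<+\infty .
\end{equation}
For every integral $(d-2)$-boundary $M$ there is a sequence $\{u_\e\}\subset L^1(\Omega;S^1)$ converging to $\pi M$ such that $F_\e(u_\e)\to C_\rho\|M\|$.
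\end{enumerate}
\end{theorem}

By (i), the conclusion of (iii) cannot hold for any other current of finite mass. For instance, if $d\ge3$, a $(d-2)$-simplex in $\Omega$ is an integral current with nonzero boundary, and so it is not a limit of Jacobians. Currents of infinite mass are covered by Remark \ref{infinite}.

For the proof we extend $F_\e$ to $L^2(\Omega;\R^2)$ by the same formula. We set $E_\e=|\log\e|F_\e$ and $g_u(h)=\|u(\cdot+h)-u\|_{L^2(\Omega\cap(\Omega-h))}$, so that
\begin{equation}\label{E}
E_\e(u)=\frac1{\e^2}\int_{\R^d}\rho(|\xi|)\,g_u(\e\xi)^2\,d\xi .
\end{equation}
By radial symmetry,
\begin{equation}\label{orth}
\int_{\R^d}\rho(|\xi|)\,\xi_i\xi_j\,d\xi=m\,\delta_{ij}.
\end{equation}
We also write
$$
\Omega_\e=\{x:\dist(x,\R^d\setminus\Omega)>2R\e\},\qquad\Omega^\e=\{x:\dist(x,\Omega)<R\e\}.
$$

\section{The compactness result}\label{comp}
In the lemmas of this section that involve the energy, $\rho$ is bounded. The general case will follow by truncation. Define
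$$
\phi(\xi)=\frac1m\int_{|\xi|}^{+\infty}t\rho(t)\,dt,\qquad
K_\e u(x)=\int_{B_R}\phi(\xi)\,u(x+\e\xi)\,d\xi\quad(x\in\Omega_\e).
$$
The function $\phi$ is nonnegative and Lipschitz, it vanishes outside $B_R$, and $\nabla\phi=-\rho(|\xi|)\xi/m$ almost everywhere. Integration by parts gives $\int\phi\,d\xi=-\frac1d\int\langle\xi,\nabla\phi\rangle\,d\xi=1$.

\begin{lemma}[Mollification]\label{moll}
Let $\rho$ be bounded and $u\in L^1(\Omega;S^1)$. Then $K_\e u\in W^{1,2}(\Omega_\e;\R^2)$, and
\begin{gather}
m\int_{\Omega_\e}|\nabla K_\e u|^2dx\le E_\e(u),\label{grad}\\
\int_{\Omega_\e}(1-|K_\e u|^2)^2dx\le4\int_{\Omega_\e}|K_\e u-u|^2dx\le C\e^2E_\e(u),\label{pot}
\end{gather}
where $C$ depends only on $d$, $r$, $R$ and $\rho_0$.
\end{lemma}

\begin{proof}
We differentiate the convolution and use $\int\rho(|\xi|)\xi_j\,d\xi=0$ to obtain
$$
\sqrt m\,\partial_jK_\e u(x)=\int_{B_R}\frac{\xi_j}{\sqrt m}\;\frac{u(x+\e\xi)-u(x)}\e\;\rho(|\xi|)\,d\xi .
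$$
By \eqref{orth} the functions $\xi_j/\sqrt m$ are orthonormal in $L^2(\rho(|\xi|)d\xi)$. Bessel's inequality, applied to both components of $u$, yields
$$
m|\nabla K_\e u(x)|^2\le\frac1{\e^2}\int_{B_R}\rho(|\xi|)|u(x+\e\xi)-u(x)|^2d\xi .
$$
Integrating in $x$ we get \eqref{grad}.

The first inequality in \eqref{pot} holds pointwise, since $|K_\e u|\le1=|u|$. For the second, fix an integer $n\ge2R/r$ and $\xi\in B_R$. For $\eta\in B_{r/2}$ let $\eta'=\xi/n-\eta\in B_r$. We can go from $x\in\Omega_\e$ to $x+\e\xi$ by alternating $n$ steps $\e\eta$ and $n$ steps $\e\eta'$. All intermediate points are within distance $2R\e$ of $x$, hence in $\Omega$. Therefore
$$
\|u(\cdot+\e\xi)-u\|_{L^2(\Omega_\e)}\le n\bigl(g_u(\e\eta)+g_u(\e\eta')\bigr).
$$
We square, average over $\eta\in B_{r/2}$, and use (b) and \eqref{E}:
$$
\|u(\cdot+\e\xi)-u\|^2_{L^2(\Omega_\e)}\le C\int_{B_r}g_u(\e\eta)^2d\eta\le C\e^2E_\e(u).
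$$
Jensen's inequality for the probability measure $\phi\,d\xi$ concludes the proof.
\end{proof}

A small deformation of the domain will deal with the boundary in both the lower and the upper bound.

\begin{lemma}[Inward deformation]\label{push}
There is $X\in C^\infty_{\rm c}(\R^d;\R^d)$ such that, for small $\e$, the diffeomorphism $\Phi_\e(x)=x+\e X(x)$ satisfies
$$
\Phi_\e(\Omega)\subset\Omega_\e,\qquad\Phi_\e(\Omega^\e)\subset\Omega .
$$
Moreover, if $V\subset\subset\Omega$ and $\e$ is small (depending on $V$), then
\begin{equation}\label{shift}
\|v\circ\Phi_\e-v\|_{L^2(V)}\le C\e\|\nabla v\|_{L^2(\Omega_\e)}\qquad\hbox{for all }v\in W^{1,2}(\Omega_\e;\R^2).
\end{equation}
\end{lemma}

\begin{proof}
Cover $\partial\Omega$ by finitely many open sets $O_i$, in a neighbourhood of each of which $\Omega$ is the region above a Lipschitz graph. Let $\nu_i$ be a large multiple of the corresponding vertical vector. Then there is $t_0>0$ such that
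$$
y+t(\nu_i+z)\in\Omega\qquad\hbox{for }y\in\Omega\cap O_i,\ \ 0\le t\le t_0,\ \ |z|\le2R .
$$
Choose $\zeta_i\in C^\infty_{\rm c}(O_i;[0,1])$ with $\sum_i\zeta_i=1$ in a neighbourhood $O$ of $\partial\Omega$, and set $X=\sum_i\zeta_i\nu_i$. If $x\in\Omega\cap O$ and $|z|\le2R$, the point $\Phi_\e(x)+\e z$ is reached from $x$ by the successive steps $\e\zeta_i(x)(\nu_i+z)$. For small $\e$ the $i$-th step is either zero or starts in $O_i$, so we never leave $\Omega$. Since $\Omega\setminus O$ has positive distance from $\partial\Omega$, this proves the first inclusion. The second follows from the first, because $\Phi_\e$ is $2$-Lipschitz for small $\e$.

Finally, for small $\e$ we have $\Phi_t(V)\subset\Omega_\e$ for all $t\in[0,\e]$. For smooth $v$, estimate \eqref{shift} follows from $v\circ\Phi_\e-v=\int_0^\e(\nabla v\circ\Phi_t)X\,dt$ by a change of variables, and the general case follows by density.
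\end{proof}

Since $\nabla\Phi_\e={\rm Id}+O(\e)$, composition with $\Phi_\e$ increases the Dirichlet integral and the integral of the potential at most by a factor $1+C\e$. We can now prove compactness together with the sharp bound on the limit.

\begin{lemma}[Compactness]\label{key}
Let $\rho$ be bounded, and let $u_\e\in L^1(\Omega;S^1)$ have bounded energies $F_\e(u_\e)$. Then a subsequence converges to $\pi M$ for some integral boundary $M$, and $\liminf F_\e(u_\e)\ge C_\rho\|M\|$ along this subsequence.
\end{lemma}

\begin{proof}
Set $v_\e=(K_\e u_\e)\circ\Phi_\e\in W^{1,2}(\Omega;\R^2)$ and $\delta=\e|\log\e|$. By \eqref{grad} and \eqref{pot},
$$
G_\delta(v_\e)\le(1+C\e)\frac{|\log\e|}{|\log\delta|}\Bigl(\frac1m+\frac C{|\log\e|^2}\Bigr)F_\e(u_\e)=\frac1mF_\e(u_\e)+o(1).
$$
Theorem \ref{GL}(1) gives a subsequence and an integral boundary $M$ such that $\star Jv_\e\to\pi M$ and $2\pi m\|M\|\le\liminf F_\e(u_\e)$. By \eqref{grad}, \eqref{pot} and \eqref{shift}, the pair $u_\e$, $v_\e$ satisfies \eqref{close}. Hence the subsequence of $\{u_\e\}$ converges to $\pi M$ by Lemma \ref{transfer}.
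\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main} (i)}]
Apply Lemma \ref{key} to the kernel $\min\{\rho,\rho_0\}$. It is bounded, it satisfies (a) and (b), and its energy is at most $F_\e$.
\end{proof}

\section{Proof of the $\Gamma$-convergence result}\label{gamma}

\begin{proof}[Proof of Theorem {\rm\ref{main} (ii)} (lower bound)]
We may assume that $F_\e(u_\e)$ has a finite limit. For $k\ge\rho_0$ apply Lemma \ref{key} to $\rho_k=\min\{\rho,k\}$. By uniqueness of limits, the current it provides is $M$, so that $\lim F_\e(u_\e)\ge C_{\rho_k}\|M\|$. As $k\to+\infty$, $C_{\rho_k}\to C_\rho$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main} (iii)} (upper bound)]
This time we take $\delta=\e/|\log\e|$. Let $z_\delta$ be given by Theorem \ref{GL}(2), and set $w_\e=z_\delta\circ\Phi_\e\in W^{1,2}(\Omega^\e;\R^2)$. Since $|\log\delta|/|\log\e|\to1$ and $\delta^2|\log\delta|\le C\e^2$,
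\begin{equation}\label{w}
\int_{\Omega^\e}|\nabla w_\e|^2dx\le\bigl(2\pi\|M\|+o(1)\bigr)|\log\e|,\qquad
\int_{\Omega^\e}(1-|w_\e|^2)^2dx\le C\e^2 .
\end{equation}
For $x\in\Omega$ and $\xi\in B_R$ the segment from $x$ to $x+\e\xi$ lies in $\Omega^\e$. Hence
\begin{equation}\label{gw}
g_{w_\e}(\e\xi)^2\le\e^2\int_{\Omega^\e}|\nabla w_\e\,\xi|^2dx .
\end{equation}
By \eqref{E} and \eqref{orth} we get $E_\e(w_\e)\le m\int_{\Omega^\e}|\nabla w_\e|^2dx$, and so $\limsup F_\e(w_\e)\le C_\rho\|M\|$.

It now suffices to find $u_\e\in L^1(\Omega;S^1)$ such that
\begin{equation}\label{goal}
\|u_\e-w_\e\|_{L^2(\Omega)}\le C\e\qquad\hbox{and}\qquad F_\e(u_\e-w_\e)\to0 .
\end{equation}
Indeed, by the first condition and \eqref{shift}, the pair $u_\e$, $z_\delta$ satisfies \eqref{close}, so $\{u_\e\}$ converges to $\pi M$. By the second condition and the triangle inequality for $\sqrt{F_\e}$, we have $\limsup F_\e(u_\e)\le C_\rho\|M\|$. The lower bound (ii) then gives $F_\e(u_\e)\to C_\rho\|M\|$.

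Let $\Pi(p)=p/|p|$ for $p\in\R^2\setminus\{0\}$, and $\Pi(0)=(1,0)$. Note that $|\Pi(p)-p|=\bigl|1-|p|\bigr|\le\bigl|1-|p|^2\bigr|$.

\smallskip
\noindent(a) {\em Integrable kernels.} Take $u_\e=\Pi(w_\e)$. The first condition in \eqref{goal} follows from \eqref{w}. Since $g_u\le2\|u\|_{L^2(\Omega)}$ for every $u$, formula \eqref{E} gives
$$
F_\e(u_\e-w_\e)\le\frac{4\|u_\e-w_\e\|^2_{L^2(\Omega)}}{\e^2|\log\e|}\int_{\R^d}\rho(|\xi|)\,d\xi\le\frac C{|\log\e|}.
$$
This completes the proof for integrable kernels.

\smallskip
\noindent(b) {\em Kernels satisfying \eqref{log}.} We move the centre of the projection. For $a$ in the disc $D=\{a\in\R^2:|a|<1/4\}$ and $p\in\R^2$, set
$$
q_a(p)=p-\min\{1,2(1-|p|)_+\}\,a,\qquad P_a(p)=\Pi(q_a(p)).
$$
The map $q_a$ is $\frac32$-Lipschitz and $|q_a(p)-p|\le\frac12\bigl|1-|p|\bigr|$. Consequently
\begin{equation}\label{P}
|P_a(p)-p|\le2\bigl|1-|p|^2\bigr|,\qquad
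|P_a(p)-P_a(p')|\le\min\Bigl\{2,\frac{3|p-p'|}{|q_a(p)|}\Bigr\},
\end{equation}
where we have used $|\Pi(q)-\Pi(q')|\le2|q-q'|/|q|$ for $q\ne0$. We claim that, for all $s>0$,
\begin{equation}\label{av}
\int_D|P_a(p)-P_a(p')|^2da\le Cs^2(1-|p|^2)^2+C(1+|\log s|)\,|p-p'|^2 .
\end{equation}
If $|p|\ge1/2$ this is clear, because $|q_a(p)|\ge1/4$. If $|p|<1/2$, then $q_a(p)=p-a$. We use the bound $2$ in \eqref{P} where $|p-a|<s$, and the other bound where $s\le|p-a|<1$. The integral is then at most $4\pi s^2+18\pi|\log s|\,|p-p'|^2$, which proves \eqref{av}.

Let $\psi^a_\e=P_a(w_\e)-w_\e$. By \eqref{P} and \eqref{w}, $\|\psi^a_\e\|_{L^2(\Omega)}\le C\e$ uniformly in $a$. Therefore
$$
f_\e(\xi):=\frac1{\e^2|\log\e|}\int_Dg_{\psi_\e^a}(\e\xi)^2\,da\le\frac C{|\log\e|}\to0 .
$$
On the other hand, apply \eqref{av} with $p=w_\e(x)$, $p'=w_\e(x+\e\xi)$ and $s=|\xi|$, and integrate in $x$. By \eqref{w} and \eqref{gw},
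$$
f_\e(\xi)\le C|\xi|^2\bigl(1+\bigl|\log|\xi|\bigr|\bigr)\qquad\hbox{for }0<|\xi|<R .
$$
Thanks to \eqref{log}, dominated convergence gives
$$
\int_DF_\e(\psi^a_\e)\,da=\int_{B_R}\rho(|\xi|)f_\e(\xi)\,d\xi\to0 .
$$
We can thus choose $a_\e\in D$ with $F_\e(\psi_\e^{a_\e})\to0$, and $u_\e=P_{a_\e}(w_\e)$ satisfies \eqref{goal}.
\end{proof}

\begin{remark}[Infinite mass]\label{infinite}\rm
Statement (iii) also holds if $\|M\|=+\infty$ and $M$ is an integral boundary in every $U\subset\subset\Omega$. Apply (iii) in the Lipschitz domains $\Phi_{1/n}(\Omega)\subset\subset\Omega$, which eventually contain each compact subset of $\Omega$, and extend the resulting maps by a constant. A diagonal sequence converges to $\pi M$, and its energy tends to $+\infty$ by (ii).
\end{remark}

We finally show that (a) and (b) alone do not imply the upper bound. The example also shows that the power of the logarithm in \eqref{log} cannot be lowered. We do not claim that \eqref{log} is necessary for each individual kernel.

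\begin{proposition}[A kernel with no vortices]\label{counter}
Let $\rho(0)=1$ and
$$
\rho(t)=\sum_{k\ge0}\frac{2^{(d+2)k}}{(k+1)^2}\,\chi_{[0,2^{-k}]}(t)\qquad\hbox{for }t>0 .
$$
Then {\rm(a)} and {\rm(b)} hold, and $\int\rho(|\xi|)|\xi|^2\bigl|\log|\xi|\bigr|^\beta d\xi<+\infty$ for all $\beta\in[0,1)$. However, if $F_\e(u_\e)$ is bounded and $\{u_\e\}\subset L^1(\Omega;S^1)$ converges to $\pi M$, then $M=0$.
\end{proposition}

\begin{proof}
Clearly $\rho\ge1$ on $[0,1]$, and the $k$-th term contributes at most $C(k+1)^{\beta-2}$ to the integral. This proves the first assertion.

Denote by $E^0_t$, $F^0_t$ and $K^0_t$ the energies and the mollification associated with the kernel $\chi_{[0,1]}$. Set $b_k=E^0_{2^{-k}\e}(u_\e)$. Then
\begin{equation}\label{sum}
\sum_{k\ge0}\frac{b_k}{(k+1)^2}=E_\e(u_\e)\le C|\log\e| .
\end{equation}
Since the harmonic series diverges, there is $k=k(\e)\ge1$ with $b_k\le\e k$. For $\sigma=2^{-k}\e$ we have $|\log\sigma|\ge k\log2$, and so $F^0_\sigma(u_\e)\le\e/\log2\to0$.

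Fix $U\subset\subset V\subset\subset\Omega$. For small $t$, apply \eqref{tr} at the scales $t$ and $t/2$ with the same function $v=K^0_tu_\e$. By Lemma \ref{moll},
$$
{\bf F}_U\bigl(\star J(L_tu_\e)-\star J(L_{t/2}u_\e)\bigr)\le C\,t\,E^0_t(u_\e).
$$
Summing over $t=2^{-j}\e$ with $0\le j<k$, and using \eqref{sum}, we obtain
$$
{\bf F}_U\bigl(\star J(L_\e u_\e)-\star J(L_\sigma u_\e)\bigr)\le C\e\sum_{j\ge0}2^{-j}b_j\le C\e|\log\e|\to0 .
$$
Thus $\star J(L_\sigma u_\e)\to\pi M$. Theorem \ref{main} (ii), applied to the kernel $\chi_{[0,1]}$ along the scales $\sigma\to0$, gives $\|M\|\le C\liminf F^0_\sigma(u_\e)=0$.
\end{proof}

\end{document}
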